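\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathsf M}
\newcommand{\UU}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\title[Uniform spanning trees and independent edge weights]{Uniform spanning trees cannot be approximated by ranking independent edge weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of a graph independent random weights, each with its own arbitrary law, and take the minimum spanning tree. Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz showed that on some small graphs the laws can be tuned to make this tree uniform. We show that on large lattices and regular graphs it cannot even be close to uniform. This holds for boxes in $\Z^d$ for every $d\geq2$, for all regular graphs of large degree, and for all regular graphs of degree at least three with few short cycles. In every coupling the two trees differ in a positive proportion of their edges, and their total variation distance is exponentially close to $1$. Furthermore, all weighted uniform spanning trees of a graph arise from independent weights if its treewidth is at most two, and only if its treewidth is below an absolute constant.
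\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected simple graph with $n$ vertices, and let $(X_e)_{e\in E}$ be independent real random variables that are almost surely distinct. We call them \textbf{weights}. Their laws are otherwise unrestricted and may differ from edge to edge. The ranking of the weights determines the minimum spanning tree $\MM$. A law on the spanning trees of $G$ is \textbf{achievable} if it is the law of $\MM$ for some choice of weights.

Let $\UU$ be a uniform spanning tree of $G$. We measure how far its law is from being achievable by
\[
W(G):=\inf\E|\UU\,\triangle\,\MM|,
\]
where the infimum runs over all choices of weights and all couplings of the two trees. Trivially $W(G)\leq2(n-1)$. Our main results give two settings in which this is the correct order.

\begin{theorem}\label{thm:lattice}
For every $d\geq2$ there is $c>0$ such that, for all sufficiently large $m$, the box $G=\{1,\ldots,m\}^d$ and the torus $G=(\Z/m\Z)^d$ satisfy $W(G)\geq cn$. Moreover, the uniform spanning forest of $\Z^d$ does not have the law of the free or wired minimal spanning forest for any choice of weights.
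\end{theorem}

\begin{theorem}\label{thm:regular}
There are absolute constants $c>0$ and $g$ with the following property. Let $G$ be $D$-regular with $D\geq3$. If $D\geq g$, or if at most $n/g$ vertices lie on cycles of length at most $g$, then $W(G)\geq cn$.
\end{theorem}

\begin{corollary}\label{cor:tv}
In the setting of either theorem, and for every choice of weights, the total variation distance between the laws of $\UU$ and $\MM$ is at least $1-2e^{-c^2n/480}$.
\end{corollary}

Theorem \ref{thm:regular} needs no symmetry, expansion or density. It covers large complete graphs and hypercubes, and with high probability it covers random regular graphs of every degree $D\geq3$.

Achievable laws on trees were introduced by Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz \cite{babson}, motivated by algorithms for random graph partitions in which minimum spanning trees replace uniform ones. They found weights that make $\MM$ uniform on a square with a diagonal and on $K_4$. They also proved that weights uniform on shifted unit intervals cannot do so on $K_n$ for $n\geq4$. This led them to study arbitrary independent weights, and left open how much these can achieve on larger graphs.

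Turvey \cite{turvey}, whose terminology we borrow, proved their conjecture that the achievable laws of the full ranking of $m$ weights form a set of dimension $\sum_{k=2}^m\binom mk(k-1)!$. This is far larger than the number of spanning trees, so counting parameters gives no obstruction. Turvey also showed that the Mallows law on permutations is not achievable, using the independence of rankings on disjoint sets of indices. The same independence is one ingredient of Section \ref{sec:lattice}.

For identically distributed weights, $\UU$ and $\MM$ are known to look different. For example, their diameters on $K_n$ have orders $n^{1/2}$ and $n^{1/3}$ respectively \cite{abr}. Other constructions from independent variables do resemble $\UU$. Bagchi and Ray \cite{bagchi} show that the oriented minimum spanning tree of $K_n$ looks locally like $\UU$. M\'esz\'aros and Peled \cite{meszaros} couple $\UU$ closely, on graphs of large minimum degree, with the graph in which each vertex independently selects one edge. Theorem \ref{thm:regular} shows that independent weights on unoriented edges admit no such coupling.

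We now outline the proofs. If $\MM$ contains a long path, then the edges whose cycles run through the path are heavier than all of its edges. The weights are therefore separated by a threshold, and the configuration is essentially no more likely than it would be in independent percolation. On $\Z^d$ we construct a tree from long parallel paths for which this bound is exponentially smaller than the uniform probability. On regular graphs we use a single path of degree-two vertices ending in a leaf. Here the uniform tree ties with critical percolation. The tie is broken because $\MM$ must contain the lightest edge at every neighbour of the path.

The difficulty is that the threshold is only nondecreasing along the path. If the laws of the weights drift in some direction, the threshold can follow them, and the percolation bound fails for paths in that direction. We therefore choose the paths at random. On a general regular graph this requires a law of large numbers that is uniform over all graphs and all nondecreasing sequences of thresholds, see Proposition \ref{prop:lln}. Its proof uses compactness, so our constant $g$ is not explicit.

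We further determine, up to the value of a constant, which graphs allow every weighted uniform spanning tree. Given positive conductances $(c_e)_{e\in E}$, the \textbf{weighted uniform law} gives a spanning tree $T$ probability proportional to $\prod_{e\in T}c_e$.

\begin{theorem}\label{thm:treewidth}
If $G$ has treewidth at most $2$, then every weighted uniform law on $G$ is achievable. Conversely, there is an absolute constant $k_0$ such that if every weighted uniform law on $G$ is achievable, then $G$ has treewidth at most $k_0$.
\end{theorem}

The first part extends the square with a diagonal from \cite{babson}. It follows by iterating the classical race of exponential clocks.

\section{Preliminaries}

Write $F_e(t):=\P(X_e\leq t)$. We assume throughout that each $F_e$ is continuous. This loses no generality on a finite set of edges. Indeed, let $F$ be the average of the $F_e$, and replace each $X_e$ by an independent uniform point of $[F(X_e-),F(X_e)]$. The new laws average to the uniform law on $[0,1]$, so they have no atoms, and the ranking is almost surely unchanged.

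Let $Y_v:=\min_{w\sim v}X_{vw}$. We use the following facts, for which see \cite[Chapters 4 and 11]{lp} and \cite{pp}.
\begin{itemize}
\item[(M1)] No edge of $\MM$ is the heaviest edge of a cycle. Hence an edge outside $\MM$ is heavier than every edge on the path in $\MM$ between its ends.
\item[(M2)] The lightest edge at each vertex belongs to $\MM$.
\item[(U1)] The probability that $e\in\UU$ is the effective resistance of $e$. If all degrees are at most $D$ it is at least $2/(D+1)$, as one sees by identifying all vertices other than the ends of $e$.
\item[(U2)] The number of edges of $\UU$ in a fixed set is distributed as a sum of independent Bernoulli variables.
\item[(U3)] Let $\tau(G)$ count the spanning trees of $G$, and let $\Delta_S$ be the principal submatrix of the Laplacian indexed by $S\subset V$. For nonempty $S$, the graph $G/S$ obtained by identifying the vertices of $S$ satisfies $\tau(G/S)=\det\Delta_{V\setminus S}$.
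\end{itemize}

A function $f$ on spanning trees is \textbf{Lipschitz} if $|f(T)-f(T')|\leq|T\triangle T'|$. By Kantorovich--Rubinstein duality, $W(G)\geq a$ if and only if for every choice of weights some Lipschitz $f$ satisfies $|\E f(\UU)-\E f(\MM)|\geq a$. Corollary \ref{cor:tv} follows from this and concentration of measure, see Appendix \ref{app:concentration}.

\section{Lattices}\label{sec:lattice}

In this section we fix $d\geq2$ and prove Theorem \ref{thm:lattice}. Suppose that all edges of $\Z^d$ carry weights. For a finite tree $\xi\subset\Z^d$, let $C_\xi$ be the event that every edge outside $\xi$ with both ends in $\xi$ is heavier than every edge on the path in $\xi$ between its ends.

\begin{proposition}\label{prop:pattern}
There are a box $\Lambda\subset\Z^d$ and $\rho>0$, depending only on $d$, with the following property. For every choice of weights there is a tree $\xi\subset\Lambda$ such that $\P(C_\xi)\leq\rho/2$, while $\P(\xi\subset\UU)\geq\rho$ in every finite connected graph of maximum degree at most $2d$ that contains $\Lambda$.
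\end{proposition}

We build $\xi$ from translates of one random directed path. Let $\ee_1,\ldots,\ee_d$ be the unit vectors, and write $(v,i)$ for the edge from $v$ to $v+\ee_i$. The \textbf{level} of a vertex is the sum of its coordinates. Let $H$ be the set of vertices of level $0$.

Let $\omega_1,\ldots,\omega_L$ be independent and uniform in $\{1,\ldots,d\}$, and put $S_j=\ee_{\omega_1}+\cdots+\ee_{\omega_j}$. For $z\in H$ define the \textbf{lane} $\Gamma_z$ and its set of \textbf{rungs} $R_z$ by
\begin{align*}
\Gamma_z&=\{(z+S_{j-1},\omega_j):1\leq j\leq L\},\\
R_z&=\{(z+S_{j-1},i):1\leq j\leq L,\ i\neq\omega_j\}.
\end{align*}
The lanes are vertex-disjoint paths, and all the edge sets $\Gamma_z,R_z$ are pairwise disjoint. The rung $(z+S_{j-1},i)$ joins $\Gamma_z$ to the lane indexed by $z+\ee_i-\ee_{\omega_j}$. Put
\[
h:=\min_{0<p<1}\bigl(-\log p-(d-1)\log(1-p)\bigr)=\log\frac{d^d}{(d-1)^{d-1}}\geq\log(2d).
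\]

\begin{lemma}\label{lem:lanes}
Fix $0<\eps<h$ and an integer $s$. Let $z\in H$ and $z'=z+s(\ee_1-\ee_2)$. With probability tending to $1$ as $L\to\infty$, uniformly in $z$ and the laws of the weights, $\omega$ is such that
\[
\P\Bigl(\max_{e\in\Gamma_z}X_e<\min_{e\in R_{z'}}X_e\Bigr)\leq e^{-(h-\eps)L}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\eps/(4d(1+h))$. Let $a_t(e)$ and $b_t(e)$ be the numbers $\min\{-\log F_e(t),h\}$ and $\min\{-\log(1-F_e(t)),h\}$, rounded down to multiples of $\delta$. By the definition of $h$,
\begin{equation}\label{eq:ab}
a_t(e)+(d-1)b_t(e)\geq h-d\delta.
\end{equation}
Define
\[
Z_j(t)=a_t(z+S_{j-1},\omega_j)+\sum_{i\neq\omega_j}b_t(z'+S_{j-1},i)\in[0,dh].
\]

Choose $r$ so that the law of $S_{r-1}$ is within total variation distance $\delta$ of its translate by $s(\ee_1-\ee_2)$. This is possible because, given which steps lie in $\{\ee_1,\ee_2\}$, the number of steps equal to $\ee_1$ is binomial. Let $j\geq r$. Averaging $Z_j(t)$ over $\omega_j$ gives
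\[
\frac1d\sum_{i=1}^d\bigl(a_t(z+S_{j-1},i)+(d-1)b_t(z'+S_{j-1},i)\bigr).
\]
When we also average over the preceding $r-1$ steps, we may replace $z'$ by $z$ at a cost of at most $dh\delta$. So \eqref{eq:ab} gives
\[
\E[Z_j(t)\mid\omega_1,\ldots,\omega_{j-r}]\geq h-\eps/4.
\]
Apply Azuma's inequality in each residue class modulo $r$. For each fixed $t$, it shows that
\begin{equation}\label{eq:cost}
\sum_{j=1}^LZ_j(t)\geq(h-\eps/2)L
\end{equation}
except with probability exponentially small in $L$.

As $\omega$ varies, only $O(L^d)$ edges can occur in this sum. For each of them, $a_t(e)$ and $b_t(e)$ are monotone in $t$ and take boundedly many values. Hence only $O(L^d)$ values of $t$ need to be considered, and with probability tending to $1$, \eqref{eq:cost} holds for all $t$ at once.

Fix such an $\omega$ and let $q=e^{-(h-\eps/2)L}$. The maximum $A$ and the minimum $B$ in the statement are independent, and \eqref{eq:cost} gives $\P(A\leq t)\P(B>t)\leq q$ for all $t$. Since $A$ has a continuous law,
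\[
\P(A<B)\leq\int_0^1\min\{1,q/x\}\,dx=q\bigl(1+\log(1/q)\bigr),
\]
which is at most $e^{-(h-\eps)L}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pattern}]
Since $2h>\log(4d^2-1)$, we can fix $\eps>0$ and an integer $k\geq3$ such that
\begin{equation}\label{eq:k}
(h-\eps)(k-2)^d>\tfrac12k^d\log(4d^2-1).
\end{equation}
Let $L$ be large and odd. Label a point of $H$ by $(y,u)$, where $y$ is its first coordinate and $u$ consists of its last $d-2$ coordinates. We use the $k^d$ lanes with $0\leq y<k^2$ and $u\in\{0,\ldots,k-1\}^{d-2}$. Call $\lfloor y/k\rfloor$ the \textbf{pass} of the lane.

For a lane $(y,u)$ in pass $j\leq k-2$, let $y'=2(j+1)k-1-y$, and join the lane to the lane $(y',u)$ in pass $j+1$ as follows. If $j$ is even, join their ends at level $L$ by $y'-y$ steps $\ee_1$ followed by $y'-y$ steps $-\ee_2$. If $j$ is odd, join their ends at level $0$ by the same steps in the opposite order. The interiors of these connections lie above level $L$ or below level $0$. Two connections at the same end either lie in different planes or have intervals $[y,y']$ that are disjoint or strictly nested. Hence the connections are disjoint.

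We obtain $k^{d-1}$ disjoint paths, which we call \textbf{strands}. Each starts at level $0$ in pass $0$ and runs through one lane of every pass in order. The set of vertices with negative level and first coordinate less than $k$ is connected, avoids the strands, and contains a neighbour of every starting point. Join the starting points through a fixed finite tree in this set, and call the resulting tree $\xi$. It lies in a box $\Lambda$ that does not depend on $\omega$. The number $C$ of its vertices outside the lanes depends only on $d$ and $k$.

Call a lane $(y,u)$ \textbf{interior} if its pass is at least $1$, and $y\bmod k$ and all coordinates of $u$ lie in $\{1,\ldots,k-2\}$. There are at least $(k-2)^d$ interior lanes. Let $\Gamma_{z'}$ be one of them, and let $\Gamma_z$ precede it on its strand. Each rung in $R_{z'}$ ends on another lane of the same pass, and hence on another strand. The path in $\xi$ between its ends therefore contains all of $\Gamma_z$. Thus $C_\xi$ implies
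\[
\max_{e\in\Gamma_z}X_e<\min_{e\in R_{z'}}X_e.
\]
For different $z'$ these events involve disjoint sets of edges, so they are independent. Also $z'-z=s(\ee_1-\ee_2)$ with $1\leq s<2k$. By Lemma \ref{lem:lanes} and a union bound, for large $L$ we can choose $\omega$ so that
\begin{equation}\label{eq:Cxi}
\P(C_\xi)\leq\exp\bigl(-(h-\eps)(k-2)^dL\bigr).
\end{equation}

Now let $G$ be a graph as in the statement. Let $S$ be the vertex set of $\xi$, and let $o\in S$ lie outside the lanes. By (U3) and Fischer's inequality for positive definite matrices,
\[
\tau(G)=\det\Delta_{V\setminus\{o\}}\leq\det\Delta_{S\setminus\{o\}}\,\det\Delta_{V\setminus S}=\det\Delta_{S\setminus\{o\}}\;\tau(G/S).
\]
Split the vertices of each lane into adjacent pairs. The block of $\Delta$ belonging to a pair has determinant at most $4d^2-1$. Applying Fischer's inequality again,
\[
\P(\xi\subset\UU)=\frac{\tau(G/S)}{\tau(G)}\geq(4d^2-1)^{-k^d(L+1)/2}(2d)^{-C}=:\rho.
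\]
By \eqref{eq:k}, the right side of \eqref{eq:Cxi} is at most $\rho/2$ when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For large $m$, the graph $G$ contains $J\geq n/(2|\Lambda|)$ disjoint copies of $\Lambda$. Given the weights, choose a tree $\xi_j$ in the $j$th copy by Proposition \ref{prop:pattern}. By (M1), $\xi_j\subset\MM$ implies $C_{\xi_j}$. The function $f(T)=\sum_j\one\{\xi_j\subset T\}$ is Lipschitz, and $\E f(\UU)-\E f(\MM)\geq J\rho/2$.

The uniform spanning forest of $\Z^d$ is the weak limit of the uniform spanning trees of boxes, so it contains $\xi$ with probability at least $\rho$. Neither minimal spanning forest contains the heaviest edge of any cycle, so each contains $\xi$ with probability at most $\rho/2$.
\end{proof}

\section{Thresholds along a random walk}\label{sec:lln}

In this section we prove the law of large numbers needed for Theorem \ref{thm:regular}. Let $G$ be $D$-regular with $D\geq3$, and let $(v_i)_{i\in\Z}$ be the stationary non-backtracking random walk on $G$. Thus $(v_0,v_1)$ is a uniform directed edge and, given the past, $v_{i+1}$ is a uniform neighbour of $v_i$ other than $v_{i-1}$. The law of the walk is invariant under shifts and time reversal.

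A \textbf{profile} is a function $\phi(v,w,t)\in[0,1]$ of a directed edge $(v,w)$ and a real number $t$. We require it to be continuous in $t$, and either nondecreasing in $t$ for all edges or nonincreasing for all edges. A \textbf{threshold sequence} is a nondecreasing sequence $\bt=(t_i)_{i\in\Z}$. For sums $\Sigma,\Sigma'$ over $1\leq i\leq L$ we write $\Sigma\approx\Sigma'$ if
\[
\E\sup_{\bt}|\Sigma-\Sigma'|=o(L)\qquad\text{as }L\to\infty,
\]
uniformly in $D$, $G$ and $\phi$. The supremum is inside the expectation, so the thresholds may depend on the whole walk.

\begin{proposition}\label{prop:lln}
For every fixed integer $s$,
\begin{align*}
\sum_i\phi(v_{i-1},v_i,t_i)&\approx\sum_i\phi(v_{i-1},v_i,t_{i+s})\approx\sum_i\phi(v_i,v_{i-1},t_i)\\
&\approx\sum_i\frac1D\sum_{w\sim v_i}\phi(v_i,w,t_i)\approx\sum_i\frac1D\sum_{w\sim v_i}\phi(w,v_i,t_i).
\end{align*}
\end{proposition}

By rescaling, the same holds for functions with values in any fixed bounded interval. The main step is the following statement about labels. Its first part says that strictly increasing subsequences along the walk are short. For a quantitative result of this kind for random walks on the line, see \cite{abp}.

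\begin{lemma}\label{lem:labels}
Give each directed edge a label $x(v,w)\in[-\infty,\infty]$. Put $x_{i,+}=x(v_{i-1},v_i)$ and $x_{i,-}=x(v_i,v_{i-1})$. Uniformly in $D$, $G$ and the labels, and allowing infinite thresholds,
\[
\sum_i\one\{t_{i-1}<x_{i,+}\leq t_i\}\approx0
\qquad\text{and}\qquad
\sum_i\one\{x_{i,+}\leq t_i\}\approx\sum_i\one\{x_{i,-}\leq t_i\}.
\]
\end{lemma}

\begin{proof}
The labels induce a total preorder $\preceq$ on $I=\Z\times\{+,-\}$. The thresholds give down-sets $B_j=\{\alpha\in I:x_\alpha\leq t_j\}$, which increase with $j$. The pair $(\preceq,(B_j)_{j\in\Z})$ lies in a compact metrisable space, on which the shift $\vartheta$ acts by translating all indices. Reversing the walk acts on $I$ by $\mathcal R(i,\pm)=(1-i,\mp)$.

Suppose that the lemma fails along a sequence of examples with $L\to\infty$. If the second claim fails, we may assume that it fails with a fixed sign. In each example choose the thresholds optimally as a function of the walk, and shift by an independent uniform element of $\{1,\ldots,L\}$. A subsequential limit is a stationary law for which
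\begin{equation}\label{eq:bad}
\P\bigl((0,+)\in B_0\setminus B_{-1}\bigr)>0
\quad\text{or}\quad
\P\bigl((0,+)\in B_0\bigr)\neq\P\bigl((0,-)\in B_0\bigr).
\end{equation}

We first show that, in the limit, almost every ergodic component of the law of $\preceq$ is invariant under $\mathcal R$. Let $f$ be a function of finitely many comparisons, and let $a=f-f\circ\mathcal R$. For a sufficiently large fixed $r$, put
\[
A_m^\pm=\frac1m\sum_{i=r+1}^{r+m}a\circ\vartheta^{\pm i}.
\]
In each example, $A_m^+$ is a function of $(v_i)_{i\geq0}$, and $-A_m^-$ is the same function of $(v_{-i})_{i\geq0}$. Write $\chi(v,w)=\E[A_m^+\mid v_0=v,v_1=w]$. The two halves of the walk are independent given $(v_{-1},v_0,v_1)$. Given $v_0$, the vertices $v_1,v_{-1}$ form a uniform pair of distinct neighbours. Hence
\[
\E[A_m^+A_m^-]=-\E[\chi(v_0,v_1)\chi(v_0,v_{-1})]\leq\frac{\E[\chi(v_0,v_1)^2]}{D-1}\leq\frac12\E[(A_m^+)^2].
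\]
The inequality between the outer terms passes to the limit law. There the ergodic theorem shows that, as $m\to\infty$, both $A_m^+$ and $A_m^-$ converge to the conditional expectation $\bar a$ of $a$ given the shift-invariant events of $\preceq$. So $\E\bar a^2\leq\frac12\E\bar a^2$, and $\bar a=0$. Applying this to countably many $f$ proves the assertion.

We may therefore pass to an ergodic component of the joint law in which \eqref{eq:bad} holds and the law of $\preceq$ is invariant under $\mathcal R$. Reversing this component gives a stationary law of a pair $(\preceq,(B'_j))$. Its first marginal is the same, but its down-sets $B'_j$ decrease with $j$. Couple the two pairs so that they share $\preceq$ and are conditionally independent given it. This coupling is stationary.

Any two down-sets of a total preorder are nested. The set $\{j:B_j\subset B'_j\}$ is stationary and closed under decreasing $j$, so it is almost surely empty or all of $\Z$. By monotonicity, almost surely
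\begin{equation}\label{eq:nested}
\bigcup_jB_j\subset\bigcap_jB'_j\qquad\text{or}\qquad\bigcup_jB'_j\subset\bigcap_jB_j.
\end{equation}
By ergodicity, $\bigcap_jB_j$ and $\bigcup_jB_j$ have deterministic densities $\underline\delta\leq\overline\delta$ in $I$. Reversal preserves density, so $\bigcap_jB'_j$ and $\bigcup_jB'_j$ also have densities $\underline\delta$ and $\overline\delta$. Either alternative in \eqref{eq:nested} forces $\underline\delta=\overline\delta$.

A stationary set of density zero is almost surely empty. Hence all the $B_j$ and $B'_j$ equal a single set $B$. This excludes the first alternative in \eqref{eq:bad}. It also shows that $B$ and $\mathcal RB$ have the same law, which excludes the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lln}]
We may assume that $\phi$ is nondecreasing. Then
\[
\phi(v,w,t)=\int_0^1\one\{x_u(v,w)\leq t\}\,du,\qquad x_u(v,w)=\inf\{t:\phi(v,w,t)\geq u\}.
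\]
Integrating Lemma \ref{lem:labels} over $u$ gives the first two relations, where a shift by $s$ is treated as $|s|$ shifts by one.

For the third relation we use forward and backward martingales, in the manner of Lyons and Zheng \cite{lz}. First take a constant threshold $t$ and a block of length $r$. Put
\[
a_i=\phi(v_i,v_{i+1},t),\qquad b_i=\phi(v_i,v_{i-1},t),\qquad c_i=\frac1D\sum_{w\sim v_i}\phi(v_i,w,t),
\]
and let $Q(t)=\sum_{i=1}^r(b_i-c_i)$. The variables
\[
m_i^+=\frac{(D-1)a_i+b_i}{D}-c_i,\qquad m_i^-=\frac{a_i+(D-1)b_i}{D}-c_i
\]
are bounded by $1$. They have mean zero given $(v_j)_{j\leq i}$ and $(v_j)_{j\geq i}$ respectively. For any $1\leq k\leq r$,
\begin{equation}\label{eq:split}
Q(t)=\sum_{i<k}m_i^-+\sum_{i\geq k}m_i^++\frac1D\sum_{i<k}(b_i-a_i)+\frac{D-1}D\sum_{i\geq k}(b_i-a_i).
\end{equation}
For fixed $t$, and conditionally on $(v_{k-1},v_k)$, each of the first two sums has expected absolute value at most $\sqrt r$. By the relations already proved, the last two sums have expected supremum over $t$ equal to $o(r)$, uniformly in $k$.

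Let $\nu_k$ be the Stieltjes measure of the function $t\mapsto b_k+c_k$. It has mass at most $2$ and is determined by $(v_{k-1},v_k)$. So \eqref{eq:split} gives $\E\int|Q|\,d\nu_k=o(r)$ uniformly in $k$, and likewise $\E|Q(-\infty)|=o(r)$. The function $Q$ is continuous and $|dQ|\leq\sum_k\nu_k$. Therefore
\[
\sup_tQ(t)^2\leq Q(-\infty)^2+2\sum_{k=1}^r\int|Q|\,d\nu_k,
\]
and it follows that $\E\sup_t|Q(t)|=o(r)$.

For a general threshold sequence, cut $\{1,\ldots,L\}$ into blocks of length $r$. Replace each $t_i$ by the first threshold of its block, which lies between $t_{i-r}$ and $t_i$. Both $b_i$ and $c_i$ are profiles evaluated at $(v_{i-1},v_i)$. By the first relation, the replacement changes their sums by $o(L)$ in the sense of $\approx$. Letting $L\to\infty$ and then $r\to\infty$ proves the third relation. Applying it to the profile $\phi(w,v,t)$ gives the fourth.
\end{proof}

\section{Regular graphs}\label{sec:regular}

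In this section we prove Theorem \ref{thm:regular}. A path $\gamma=(v_0,\ldots,v_L)$ with edges $e_i=v_{i-1}v_i$ is \textbf{pendant} in a tree if $e_1,\ldots,e_L$ are precisely the edges of the tree that meet $\{v_1,\ldots,v_L\}$. Let $P_\UU(\gamma)$ and $P_\MM(\gamma)$ be the probabilities that $\gamma$ is pendant in $\UU$ and in $\MM$. Let $N=nD(D-1)^{L-1}$ be the number of non-backtracking walks of length $L$.

We consider two regimes, and define a number $u$ in each.
\begin{itemize}
\item[(I)] The degree $D\geq3$ is fixed, at most $n/g$ vertices lie on cycles of length at most $g$, and $g\to\infty$. Here
\[
u=\frac{D-2}D\,\theta^L,\qquad\theta:=\max_{0\leq p\leq1}p(1-p)^{D-2}=\frac{(D-2)^{D-2}}{(D-1)^{D-1}}.
\]
\item[(II)] The degree $D$ tends to infinity. Here $u=(eD)^{-L}$.
\end{itemize}
The plan is to show that $P_\UU(\gamma)$ is typically close to $u$, while $P_\MM(\gamma)\leq u/6$ for at least half of the paths. In regime (II) the second statement needs an assumption on the weights, whose failure we handle directly.

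\begin{lemma}\label{lem:ust}
Fix $L$. Sufficiently far along either regime, every set $\mathcal G$ of at least $N/2$ paths of length $L$ satisfies $\sum_{\gamma\in\mathcal G}P_\UU(\gamma)\geq Nu/3$.
\end{lemma}

\begin{proof}
We show that the sum over all paths is $(1+o(1))Nu$, and that the paths outside $\mathcal G$ contribute at most $(\frac12+o(1))Nu$.

In regime (I) the graphs converge locally to the $D$-regular tree. By \cite[Proposition 7.1]{al}, $\UU$ then converges locally to the wired uniform spanning forest of that tree. Generate this forest by Wilson's algorithm rooted at infinity, starting from $v_L$. The first branch begins by retracing $\gamma$ with probability $D^{-1}(D-1)^{1-L}$. Each of the $(D-2)L+1$ neighbours of $\{v_1,\ldots,v_L\}$ outside $\gamma$ then escapes without hitting $\gamma$, independently with probability $(D-2)/(D-1)$. The product of these probabilities is $u$, which gives the total.

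A path is pendant exactly when all the other edges meeting $\{v_1,\ldots,v_L\}$ are absent. By Rayleigh monotonicity, applied to these edges one at a time, the probability of this does not decrease when we identify all vertices outside a large ball about $v_0$. For all but $o(N)$ paths the ball is a tree, and for these paths we get $P_\UU(\gamma)\leq u+o(1)$ by letting the radius grow slowly.

In regime (II), Nachmias and Peres \cite[Theorem 1.1]{np} proved that $\UU$ converges locally to the Poisson$(1)$ branching process conditioned to survive. This is an infinite ray with an independent Poisson$(1)$ branching process attached to each vertex. Its root is the tip of a pendant path of length $L$ with probability $e^{-L}$. So the total is $(1+o(1))ne^{-L}=(1+o(1))Nu$.

For the bound on a single path, let $G_i=G-\{v_{i+1},\ldots,v_L\}$, so that $P_\UU(\gamma)=\tau(G_0)/\tau(G_L)$. We may assume that $G_0$ is connected. The ratio $\tau(G_{i-1})/\tau(G_i)$ is the probability that $v_i$ is a leaf of the uniform spanning tree of $G_i$, divided by the degree of $v_i$ in $G_i$. By (U1), the degree of $v_i$ in this tree has mean $\mu\geq2(D-L)/(D+1)$. By (U2) it is a sum of independent Bernoulli variables, and one of them equals $1$ almost surely because the degree is positive. Hence $v_i$ is a leaf with probability at most $e^{1-\mu}$. Multiplying over $i$ gives $P_\UU(\gamma)\leq(1+o(1))u$ for every $\gamma$.
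\end{proof}

We turn to $\MM$. Condition on the weights $X_{e_i}=x_i$ of the path, and write $m_i=\max\{x_1,\ldots,x_i\}$. Suppose that $\gamma$ is pendant. By (M1) and (M2),
\begin{equation}\label{eq:side}
X_{v_iw}>m_i\quad\text{and}\quad X_{v_iw}\neq Y_w\qquad\text{whenever }1\leq i\leq L,\ w\sim v_i,\ w\notin\gamma.
\end{equation}
The next lemma converts the integral over $x_1,\ldots,x_L$ into a supremum over thresholds.

\begin{lemma}\label{lem:integral}
Let $\lambda_1,\ldots,\lambda_L$ be finite atomless measures on $\R$, let $\eta>0$, and put $\ell_i(t)=\eta+\lambda_i(-\infty,t]$. Suppose that $r$ divides $L$, and cut $\{1,\ldots,L\}$ into intervals $J$ of length $r$. For measurable functions $h_i\geq0$,
\[
\int\prod_{i=1}^Lh_i(m_i)\,\lambda_i(dx_i)\leq\prod_J\Bigl(\sum_{i\in J}\frac{\lambda_i(\R)}\eta\Bigr)\;\sup_{\bt}\prod_{i=1}^L\ell_i(t_{i+r})h_i(t_i).
\]
\end{lemma}

\begin{proof}
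Let $\Phi_J=\prod_{i\in J}\ell_i$ and $y_J=\max_{i\in J}x_i$. Extend $(m_i)$ to a threshold sequence. Since $y_J\leq m_{i+r}$ for $i\in J$, the product $\prod_ih_i(m_i)$ is at most the supremum in the statement divided by $\prod_J\Phi_J(y_J)$. The image of $\prod_{i\in J}\lambda_i$ under $y_J$ has distribution function $\prod_{i\in J}(\ell_i-\eta)$, whose increments are at most those of $\Phi_J$. Hence
\[
\int\frac{\prod_{i\in J}\lambda_i(dx_i)}{\Phi_J(y_J)}\leq\int\frac{d\Phi_J}{\Phi_J}=\sum_{i\in J}\log\Bigl(1+\frac{\lambda_i(\R)}\eta\Bigr)\leq\sum_{i\in J}\frac{\lambda_i(\R)}\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:girth}
For every $D\geq3$ there is $L$ such that, sufficiently far along regime \textup{(I)} and for every choice of weights, at least $N/2$ paths satisfy $P_\MM(\gamma)\leq u/6$.
\end{lemma}

\begin{proof}
Define the profile $s(v,w,t)=\P(X_{vw}>t,\ X_{vw}\neq Y_w)$. For a vertex $v$ and a time $t$, the numbers $p_w=F_{wv}(t)$ and $s_w=s(w,v,t)$, indexed by the neighbours $w$ of $v$, satisfy
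\begin{equation}\label{eq:ps}
p_w\geq0,\qquad0\leq s_w\leq1-p_w,\qquad\sum_w(1-p_w-s_w)=\prod_w(1-p_w).
\end{equation}
Indeed, both sides of the last identity equal $\P(Y_v>t)$. Each product $p_ws_w^{D-2}$ is at most $\theta$. Equality for all $w$ would require $p_w=1/(D-1)$ and $s_w=1-p_w$, which contradicts \eqref{eq:ps}. The set defined by \eqref{eq:ps} is compact, so there are $\eta,\eps>0$ such that on this set
\begin{equation}\label{eq:gapI}
\frac1D\sum_w\bigl(\log(\eta+p_w)+(D-2)\log(\eta+s_w)\bigr)\leq\log\theta-3\eps.
\end{equation}
Choose $r$ with $\log(r/\eta)\leq\eps r$, and let $L$ be a large multiple of $r$.

Let $\gamma$ be a segment of the random walk of Section \ref{sec:lln}. Suppose that the ball of radius $L+2$ about $v_0$ is a tree, which has probability at least $3/4$ when $g$ is large. Then the conditions in \eqref{eq:side} for different pairs $(i,w)$ involve disjoint sets of weights. Lemma \ref{lem:integral}, with $\lambda_i$ the law of $X_{e_i}$, gives $\log P_\MM(\gamma)\leq\eps L+\sup_\bt\Sigma$, where
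\[
\Sigma=\sum_{i=1}^L\Bigl(\log\bigl(\eta+F_{e_i}(t_{i+r})\bigr)+\sum_{\substack{w\sim v_i\\w\neq v_{i-1},v_{i+1}}}\log\bigl(\eta+s(v_i,w,t_i)\bigr)\Bigr).
\]
Write the inner sum as the sum over all $D$ neighbours minus two terms. Proposition \ref{prop:lln} then shows that
\[
\Sigma\approx\sum_{i=1}^L\frac1D\sum_{w\sim v_i}\Bigl(\log\bigl(\eta+F_{wv_i}(t_i)\bigr)+(D-2)\log\bigl(\eta+s(w,v_i,t_i)\bigr)\Bigr).
\]
By \eqref{eq:gapI} and Markov's inequality, for large $L$ we have $\sup_\bt\Sigma\leq(\log\theta-2\eps)L$ with probability at least $3/4$. So with probability at least $1/2$, the walk is a path with $P_\MM(\gamma)\leq\theta^Le^{-\eps L}$. This is at most $u/6$ when $L$ is large.
\end{proof}

In regime (II) the estimate must be uniform in $D$, and the graph may have many short cycles. Call a directed edge $(v,w)$ \textbf{favoured} if $\P(X_{vw}=Y_w)>3/D$, and let
\[
\beta(w)=\sum_{v:\,(v,w)\text{ favoured}}\P(X_{vw}=Y_w).
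\]
From now on $\eta=10^{-3}$.

\begin{lemma}\label{lem:degree}
There is $L$ such that, for all sufficiently large $D$ and all weights with $\sum_w\beta(w)\leq\eta n$, at least $N/2$ paths satisfy $P_\MM(\gamma)\leq u/6$.
\end{lemma}

\begin{proof}
Let $R=3/\eta^2$ and choose $r$ with $\log(1+2r/\eta^2)\leq\eta r$. We take $L$ to be a large multiple of $r$, and then $D$ large in terms of $L$. Put $K=D^{1/4}$ and define
\begin{align*}
\kappa_v(t)&=\min\{-\log\P(Y_v>t),K\},\\
p(v,w,t)&=\P(t<X_{vw}=Y_w)\,\one\{(v,w)\text{ is not favoured}\},\\
\psi_v(t)&=\sum_{w\sim v}p(v,w,t).
\end{align*}
Then $0\leq Dp\leq3$, and
\begin{equation}\label{eq:incoming}
\sum_{w\sim v}p(w,v,t)\geq\P(Y_v>t)-\beta(v)\geq e^{-\kappa_v(t)}-e^{-K}-\beta(v).
\end{equation}

\emph{Step 1: the edges leaving the path.}
Let $\sigma_v$ be the first time at which $\kappa_v=K$. Call a neighbour $w$ of $v$ \textbf{exceptional} if $-\log(1-F_{vw}(\sigma_v))>1/K$. These logarithms sum to $K$, so $v$ has at most $\sqrt D$ exceptional neighbours. Let $\gamma$ be a segment of the random walk. For $j\neq i$, given $v_i$, the vertex $v_j$ takes each value with probability at most $1/(D-1)$. So with probability at least $3/4$, the walk is a path and none of its vertices is an exceptional neighbour of another. Call such a path \textbf{clean}.

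Fix a clean path and its weights $x_i$. Let $A$ be the event that all the inequalities $X_{v_iw}>m_i$ in \eqref{eq:side} hold. For $t\leq\sigma_{v_i}$, cleanness gives
\[
\prod_{w\sim v_i,\ w\notin\gamma}\bigl(1-F_{v_iw}(t)\bigr)\leq\exp\bigl(-\kappa_{v_i}(t)+L/K\bigr),
\]
and this extends to larger $t$ by monotonicity. Hence $\P(A)\leq\exp(-\sum_i\kappa_{v_i}(m_i)+L^2/K)$.

We may assume that $\P(A)>0$. Given $A$, the weights are still independent. For $w\notin\gamma$, let $A_w$ be the event that the lightest edge at $w$ does not end in $\{v_1,\ldots,v_L\}$. Conditioning on $A$ does not decrease the density of $X_{v_iw}$ above $m_i$, and it stochastically increases the other weights at $w$. Therefore
\[
1-\P(A_w\mid A)=\sum_{i\geq1:\,v_i\sim w}\P(X_{v_iw}=Y_w\mid A)\geq\sum_{i\geq1:\,v_i\sim w}p(v_i,w,m_i).
\]
Each weight affects at most two of the events $A_w$. In this situation Finner's generalisation of H\"older's inequality \cite{finner} states that
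\[
\P\Bigl(\bigcap_wA_w\Bigm|A\Bigr)\leq\prod_w\P(A_w\mid A)^{1/2}.
\]
The vertices $w\in\gamma$ contribute at most $3L/D$ to each $\psi_{v_i}$. For large $D$, it follows that \eqref{eq:side} has probability at most
\begin{equation}\label{eq:sidebound}
2\exp\Bigl(-\sum_{i=1}^L\bigl(\kappa_{v_i}(m_i)+\tfrac12\psi_{v_i}(m_i)\bigr)\Bigr).
\end{equation}

\emph{Step 2: the edges of the path.}
Define the measures
\[
\lambda_{vw}(dx)=De^{-\eta\kappa_w(x)}\,dF_{vw}(x).
\]
Up to time $\sigma_w$ we have $\sum_vdF_{vw}\leq d\kappa_w$. Hence
\begin{equation}\label{eq:mass}
\frac1D\sum_{v\sim w}\lambda_{vw}(\R)\leq\frac1\eta+De^{-\eta K}\leq\frac2\eta.
\end{equation}
Let $\lambda_i=\lambda_{v_{i-1}v_i}$ and $\phi(v,w,t)=\log\min\{\eta+\lambda_{vw}(-\infty,t],R\}$. We integrate \eqref{eq:sidebound} over the weights of the path, use $\kappa_{v_i}(m_i)\geq\kappa_{v_i}(x_i)$, and apply Lemma \ref{lem:integral}. Since $\log\ell\leq\log\min\{\ell,R\}+\ell/R$, every clean path satisfies
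\begin{equation}\label{eq:logP}
\log\bigl(D^LP_\MM(\gamma)/2\bigr)\leq Z_1+Z_2+\sup_\bt\Sigma,
\end{equation}
where
\begin{gather*}
Z_1=\sum_J\log\Bigl(1+\sum_{i\in J}\frac{\lambda_i(\R)}\eta\Bigr),\qquad Z_2=\sum_{i=1}^L\frac{\eta+\lambda_i(\R)}R,\\
\Sigma=\sum_{i=1}^L\Bigl(\phi(v_{i-1},v_i,t_{i+r})-(1-\eta)\kappa_{v_i}(t_i)-\tfrac12\psi_{v_i}(t_i)\Bigr).
\end{gather*}
By \eqref{eq:mass}, Jensen's inequality and the choice of $r$ and $R$, both $\E Z_1$ and $\E Z_2$ are at most $\eta L$.

\emph{Step 3: averaging.}
The functions $\phi$ and $Dp$ are continuous and monotone in $t$, and are bounded by absolute constants. By Proposition \ref{prop:lln}, uniformly in $D$,
\[
\Sigma\approx\sum_{i=1}^L\Bigl(\frac1D\sum_{w\sim v_i}\phi(v_i,w,t_i)-(1-\eta)\kappa_{v_i}(t_i)-\frac12\sum_{w\sim v_i}p(w,v_i,t_i)\Bigr).
\]
Let $Z_3$ be the supremum over $\bt$ of the absolute difference between the two sides. Then $\E Z_3\leq\eta L$ for large $L$. By concavity, and since $K\geq R$,
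\[
\frac1D\sum_{w\sim v}\phi(v,w,t)\leq\log\min\Bigl\{\eta+\sum_{w\sim v}F_{vw}(t),R\Bigr\}\leq\log\bigl(\eta+\kappa_v(t)\bigr).
\]
Put $Z_4=\frac12\sum_i(\beta(v_i)+e^{-K})$, so that $\E Z_4\leq\eta L$ by our assumption on the weights. Using \eqref{eq:incoming}, we obtain
\[
\sup_\bt\Sigma\leq Z_3+Z_4+L\sup_{\kappa\geq0}\Bigl(\log(\eta+\kappa)-(1-\eta)\kappa-\tfrac12e^{-\kappa}\Bigr).
\]
The last supremum is less than $-1.09$. For $\kappa\leq1.6$ this follows from $\log x\leq x-1$ and $e^{-1.6}>0.2$. For $\kappa\geq1.6$, the sum of the first two terms is decreasing and is less than $-1.12$.

By Markov's inequality, $Z_1+Z_2+Z_3+Z_4\leq16\eta L$ with probability at least $3/4$. So with probability at least $1/2$ the walk is a clean path for which \eqref{eq:logP} gives $P_\MM(\gamma)\leq2D^{-L}e^{-1.07L}$. This is at most $u/6$ when $L\geq50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
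First let $D$ be large and suppose that $\sum_w\beta(w)>\eta n$. Let $B$ be the set of edges with a favoured orientation, and put $b=\E|\MM\cap B|$. By (M2), $b\geq\eta n/2$ and $b\geq3|B|/D$. Applying (U1) to the edges outside $B$,
\[
\E|\UU\cap B|\leq n-\Bigl(\frac{nD}2-|B|\Bigr)\frac2{D+1}\leq\frac nD+\frac{2b}3.
\]
The expectations of the Lipschitz function $|T\cap B|$ therefore differ by at least $\eta n/6-n/D$, which exceeds $\eta n/7$ for large $D$.

In all remaining cases of either regime, Lemma \ref{lem:girth} or Lemma \ref{lem:degree} gives a set $\mathcal G$ of at least $N/2$ paths with $P_\MM(\gamma)\leq u/6$. Let $f(T)$ be one quarter of the number of paths of $\mathcal G$ that are pendant in $T$. In a given tree, a vertex belongs to $\{v_1,\ldots,v_L\}$ for at most two pendant paths of length $L$. If a path is pendant in $T$ but not in $T'$, then an edge of $T\triangle T'$ meets this set. Hence $f$ is Lipschitz. By Lemma \ref{lem:ust},
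\[
\E f(\UU)-\E f(\MM)\geq Nu/24.
\]
The ratio $Nu/n$ is a positive constant in regime (I), and it tends to $e^{-L}$ in regime (II).

Thus regime (II) proves the theorem for all $D$ above an absolute constant. We apply regime (I) to each of the finitely many remaining degrees, and take the smallest $c$ and the largest $g$.
\end{proof}

\section{Weighted uniform laws and treewidth}

\begin{proof}[Proof of Theorem \ref{thm:treewidth}]
Suppose first that $G$ has treewidth at most $2$. Minimum spanning trees and weighted uniform laws both factor over the blocks of $G$. Each block is a two-terminal series-parallel network \cite{duffin}, so it suffices to treat such a network.

Let $Z$ be the sum of $\prod_ec_e$ over its spanning trees. Let $Z'$ be the corresponding sum over spanning forests with two components that separate the terminals. Let $e^*$ be the heaviest edge on the path in $\MM$ between the terminals, and let $\zeta$ be its weight. We claim that for every continuous law $\nu$ there are weights with continuous laws such that:
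\begin{enumerate}
\item $\zeta$ has law $\nu$ and is independent of $(\MM,e^*)$;
\item $\MM$ has the weighted uniform law;
\item $\MM-e^*$ has law $\prod_ec_e/Z'$ on the separating forests.
\end{enumerate}
This is clear for a single edge. We proceed by induction, using subscripts $1$ and $2$ for two networks with independent weights.

For the parallel composition, $Z=Z_1Z_2'+Z_1'Z_2$ and $Z'=Z_1'Z_2'$. Let $a_1=Z_1Z_2'/Z$ and $a_2=1-a_1$, and choose the weights so that $\P(\zeta_i>t)=\nu(t,\infty)^{a_i}$. Then $\zeta=\min\{\zeta_1,\zeta_2\}$ has law $\nu$. The index attaining the minimum is independent of $\zeta$ and equals $i$ with probability $a_i$. If it is $1$, then $\MM=\MM_1\cup(\MM_2-e_2^*)$ and $e^*=e_1^*$, and symmetrically if it is $2$. The three properties follow.

For the series composition, $Z=Z_1Z_2$ and $Z'=Z_1'Z_2+Z_1Z_2'$. Let $a_1=Z_1'Z_2/Z'$ and $a_2=1-a_1$, and choose the weights so that $\P(\zeta_i\leq t)=\nu(-\infty,t]^{a_i}$. Now $\MM=\MM_1\cup\MM_2$ and $\zeta=\max\{\zeta_1,\zeta_2\}$. The index $i$ attaining the maximum is independent of $\zeta$, has probability $a_i$, and gives $e^*=e_i^*$. The three properties follow again.

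For the converse, take $\Lambda$ and $\rho$ from Proposition \ref{prop:pattern} with $d=2$. Every achievable law on $\Lambda$ is at total variation distance at least $\rho/2$ from the uniform law. By the grid theorem of Robertson and Seymour \cite{rs}, there is $k_0$ such that every graph of treewidth greater than $k_0$ has $\Lambda$ as a minor. If $G$ is such a graph, then since it is connected, $\Lambda$ is obtained by contracting a forest $A$ and deleting a set of edges $B$.

Give conductance $s$ to the edges of $A$, conductance $1/s$ to those of $B$, and conductance $1$ to the others. For large $s$, the weighted uniform tree has the form $A\cup T$, with $T$ a spanning tree of $\Lambda$, with probability at least $1-\rho/4$. On this event $T$ is uniform. Whenever the minimum spanning tree of $G$ has the form $A\cup T$, the tree $T$ is the minimum spanning tree of $\Lambda$ for the same weights. If this weighted uniform law were achievable, some achievable law on $\Lambda$ would therefore be within $\rho/4$ of the uniform law. This is a contradiction.
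\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Theorem \ref{thm:treewidth} requires all conductances. Does achievability of the unweighted uniform law alone force bounded treewidth? Our results do not cover the triangular lattice, or irregular graphs of large minimum degree.
\item For exactly which graphs is every weighted uniform law achievable? Is $K_4$ one of them?
\item Does $W(G)/n$ converge along square grids or complete graphs? Are identically distributed weights asymptotically optimal there?
\end{enumerate}

\appendix

\section{Proof of Corollary \ref{cor:tv}}\label{app:concentration}

Let $f$ be Lipschitz. It extends to all sets of edges with the same Lipschitz constant, so the inequality of Pemantle and Peres \cite[Theorem 1.1]{pp} gives
\begin{equation}\label{eq:concU}
\P\bigl(f(\UU)\leq\E f(\UU)-a\bigr)\leq e^{-a^2/(8n)}.
\end{equation}

We prove a similar bound for $Z=f(\MM)$ by the entropy method, see \cite[Chapters 4 and 6]{blm}. Let $\MM_e$ be the tree obtained after resampling $X_e$, and let $Z_e=f(\MM_e)$. The trees $\MM$ and $\MM_e$ differ by at most one exchange, and they agree unless one of them contains $e$. Let $0<\lambda\leq1$. Subadditivity of entropy and the symmetry between the two samples give
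\begin{align*}
\operatorname{Ent}(e^{\lambda Z})&\leq\frac12\sum_{e\in E}\E\bigl[\lambda(Z-Z_e)(e^{\lambda Z}-e^{\lambda Z_e})\bigr]\\
&\leq\sum_{e\in E}\E\bigl[\one\{e\in\MM\}\,\lambda(Z-Z_e)(e^{\lambda Z}-e^{\lambda Z_e})\bigr]\leq30n\lambda^2\,\E e^{\lambda Z}.
\end{align*}
The last step uses $|Z-Z_e|\leq2$, $|\MM|<n$ and $4\exp(2)<30$. Herbst's argument yields $\log\E e^{\lambda(Z-\E Z)}\leq30n\lambda^2$. Hence
\begin{equation}\label{eq:concM}
\P\bigl(f(\MM)\geq\E f(\MM)+a\bigr)\leq e^{-a^2/(120n)}\qquad\text{for }0\leq a\leq60n.
\end{equation}

If $W(G)\geq cn$, choose a Lipschitz $f$ with $\E f(\UU)-\E f(\MM)\geq cn$. Consider the event that $f$ exceeds the midpoint of the two means, and apply \eqref{eq:concU} and \eqref{eq:concM} with $a=cn/2$. The probabilities of this event under the two laws differ by at least $1-2e^{-c^2n/480}$. \qed

\begin{thebibliography}{99}

\bibitem{abr} L.~Addario-Berry, N.~Broutin and B.~Reed. Critical random graphs and the structure of a minimum spanning tree. \emph{Random Structures Algorithms} 35 (2009), 323--347.

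\bibitem{al} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{abp} O.~Angel, R.~Balka and Y.~Peres. Increasing subsequences of random walks. arXiv:1407.2860.

\bibitem{babson} E.~Babson, M.~Duchin, A.~Iseli, P.~Poggi-Corradini, D.~Thurston and J.~Tucker-Foltz. Models of random spanning trees. arXiv:2407.20226.

\bibitem{bagchi} S.~Bagchi and G.~Ray. Oriented minimum spanning tree looks like the uniform spanning tree on the complete graph (at least locally). arXiv:2607.25428.

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{duffin} R.~J.~Duffin. Topology of series-parallel networks. \emph{J. Math. Anal. Appl.} 10 (1965), 303--318.

\bibitem{finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992), 1893--1901.

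\bibitem{lp} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{lz} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{meszaros} A.~M\'esz\'aros and Y.~Peled. Product approximations for uniform spanning trees and determinantal processes. arXiv:2610.11554.

\bibitem{np} A.~Nachmias and Y.~Peres. The local limit of uniform spanning trees. arXiv:2011.08833.

\bibitem{pp} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.} 23 (2014), 140--160.

\bibitem{rs} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{turvey} L.~Turvey. Permutations from ranking independent random variables. arXiv:2610.11895.

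\end{thebibliography}

\end{document}
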